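# When does a Pareto-optimal language generator exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charikar and Pabbaraju proved that every countable collection of languages has a non-uniform generator that is Pareto-optimal on a prescribed finite prefix. They asked which collections have a generator that is Pareto-optimal on the whole collection. We give a necessary and sufficient condition in terms of closure dimension. Its logical form cannot be simplified: the property is $\Sigma^1_1$-complete, even for collections of regular languages of closure dimension one. The hereditary version of the property is characterized by exactly two forbidden configurations. We also strengthen their main theorem for every countable collection, with a bound that equals their canonical sequence whenever any generator attains that sequence. For a broad class of collections we determine the entire Pareto front.

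## 1. Introduction

### 1.1 The model

We use the model of Kleinberg and Mullainathan [KM], with the non-uniform guarantee of Li, Raman and Tewari [LRT].

Let $U$ be countably infinite and $\mathbb N=\{1,2,\dots\}$. A *language* is an infinite subset of $U$, and a *collection* $\mathcal C$ is a nonempty set of languages. A *generator* $G$ maps finite nonempty sequences over $U$ to elements of $U$. As in the definition of Pareto-optimality in [CP], it need not be computable.

The *generation time* $t_G(L)$ is the least $k\in\mathbb N$ such that, on every finite sequence from $L$ whose set $S$ of entries has $|S|\ge k$, the output lies in $L\setminus S$. We call $G$ a generator *for* $\mathcal C$ if $t_G(L)$ is finite for all $L\in\mathcal C$.

Such a generator is *unimprovable at* $L$ if every generator for $\mathcal C$ that is faster on $L$ is slower on some other language of $\mathcal C$. It is *Pareto-optimal* if it is unimprovable at every $L\in\mathcal C$.

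A **conflict** is a subfamily $\mathcal F\subseteq\mathcal C$ whose intersection is finite and nonempty. (The empty family has intersection $U$.) Its **weight** is $w(\mathcal F)=|\bigcap\mathcal F|$. The *closure dimension* $\operatorname{CD}(\mathcal C)$ is the supremum of the weights of conflicts, with $\sup\emptyset=0$.

A **profile** is a function $t:\mathcal C\to\mathbb N$. It **violates** a conflict $\mathcal F$ if $t(L)\le w(\mathcal F)$ for all $L\in\mathcal F$. A conflict is **hidden** if all its finite subfamilies have infinite intersection.

### 1.2 Previous results

A collection has a generator if and only if it is an increasing union of a sequence of subcollections of finite closure dimension [LRT]. Every countable collection has one [LRT, CP25].

The best previous results on Pareto-optimality are due to Charikar and Pabbaraju [CP]. Given an ordering $L_1,L_2,\dots$ of a countable collection, their insertion-sort procedure produces numbers $m^\star(L_i)$. We call $\tau=m^\star+1$ the *canonical profile* of the ordering. They prove the following.

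1. A generator faster than $\tau$ on $L_i$ is slower than $\tau$ on some $L_j$ with $j<i$.
2. For every nondecreasing unbounded $g:\mathbb N\to\mathbb N$, some generator satisfies
$$t_G(L_i)\le\max\{\tau(L_i),g(i)\}.\tag{1}$$
Taking $g(1)=\dots=g(n)=1$ gives their main theorem, Pareto-optimality on the first $n$ languages.
3. If every set $\{L:\tau(L)\le k\}$ is finite, then some generator attains $\tau$ and is Pareto-optimal.
4. Neither $\{\mathbb Z\setminus\{i\}\}_{i\in\mathbb Z}$ nor $\{\{1,\dots,100\}\cup\mathbb Z_{\ge i}\}_{i\in\mathbb Z}$ has a Pareto-optimal generator.

They leave an exact characterization open. Their sufficient condition fails for every infinite collection of finite closure dimension, since $\tau\le\operatorname{CD}(\mathcal C)+1$.

Li and Zhang [LZ] later repaired a step in the proof of (1), without changing the bound. They also determined the joint mistake–time frontier of a particular "staircase" family. Other recent work concerns different objectives: mistakes [KPR], density profiles [KW], and generatability in the limit [LHJG]. To my knowledge, the question of [CP] has remained open.

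### 1.3 New results

The first two theorems answer the question.

**Theorem A (characterization).** A collection $\mathcal C$, countable or not, has a Pareto-optimal generator if and only if it is the union of a chain $\mathcal C_1\subseteq\mathcal C_2\subseteq\cdots$ such that, for every $k\ge1$,
$$\operatorname{CD}(\mathcal C_k)<k,\qquad \operatorname{CD}(\mathcal C_k\cup\{L\})=k\quad\text{for all }L\in\mathcal C_{k+1}\setminus\mathcal C_k.$$
These chains correspond bijectively to the profiles of Pareto-optimal generators, via $\mathcal C_k=\{L:t_G(L)\le k\}$.

One might hope to replace the quantifier over chains by a dimension, or by a condition like item 3 above. This is impossible.

**Theorem B (optimality of the characterization).** Among lists of distinct languages over a three-letter alphabet, the set of lists having a Pareto-optimal generator is $\Sigma^1_1$-complete (complete analytic). Hardness holds already for lists of regular languages of closure dimension one. Moreover, some computable list of finite automata defines a collection that has a Pareto-optimal generator but no hyperarithmetical one, and hence no computable one.

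Next we strengthen the main theorem of [CP]. For an ordered countable collection, put
$$v(L)=\sup\{w(\mathcal F): \mathcal F\ni L\text{ is a conflict violated by }\tau\}.$$

**Theorem C (all countable collections).** Let $g:\mathbb N\to\mathbb N$ tend to infinity. Let $\mathcal D\subseteq\mathcal C$ be any set, finite or infinite, that meets each hidden conflict in finitely many languages. Then some generator is unimprovable at every language of $\mathcal D$ and satisfies
$$t_G(L_i)\le\max\bigl\{\tau(L_i),\ \min\{g(i),\,v(L_i)+1\}\bigr\}\quad\text{for all }i.\tag{2}$$
If $g(1)=\dots=g(n)=1$, then $t_G=\tau$ on $L_1,\dots,L_n$. The bound (2) never exceeds (1) or $\operatorname{CD}(\mathcal C)+1$. It equals $\tau$ everywhere whenever any generator attains $\tau$.

**Theorem D (exact optimality).** Let $\mathcal C$ be countable.

(a) The canonical profile of an ordering is attained if and only if it violates no hidden conflict. A generator attaining it is Pareto-optimal.

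(b) The canonical profile is attained for every ordering of every subcollection if and only if $\mathcal C$ has no hidden conflict.

(c) Suppose $\mathcal C$ has no hidden conflict. Then for every generator $G$ for $\mathcal C$ there is a Pareto-optimal $G'$ with $t_{G'}\le t_G$. The profiles of Pareto-optimal generators are exactly the canonical profiles of the orderings of $\mathcal C$.

Finally, every collection without a Pareto-optimal generator contains the core of one of the two counterexamples in [CP]. A *restriction* of $\mathcal C$ is a collection $\{L\cap V:L\in\mathcal C'\}$ over a universe $V\subseteq U$, where $\emptyset\ne\mathcal C'\subseteq\mathcal C$ and all these sets $L\cap V$ are infinite. On $\mathbb N_0=\{0,1,\dots\}$, define
$$\mathsf{Holes}=\{\mathbb N_0\setminus\{j\}:j\ge1\},\qquad \mathsf{Tails}=\{\mathbb N_0\setminus\{1,\dots,j\}:j\ge1\}.$$

**Theorem E (two obstructions).** For countable $\mathcal C$, the following are equivalent.

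1. Every restriction of $\mathcal C$ has a Pareto-optimal generator.
2. No restriction is $\mathsf{Holes}$ or $\mathsf{Tails}$, up to renaming elements.
3. Every subfamily with nonempty intersection has a finite subfamily with the same intersection.

As applications, Pareto-optimal generators exist for the infinite pattern languages and for the infinite algebraic subsets of $\mathbb Q^d$. They do not exist for the infinite regular or context-free languages. Section 6 extends exact optimality to noisy and representative generation.

## 2. Feasible profiles and Theorem A

Call a profile $t$ *feasible* if some generator has $t_G\le t$. The following lemma is a language-by-language form of the closure argument of [LRT]. For constant profiles, see also [ABCK].

**Lemma 1.** For a profile $t$, the following are equivalent.

(a) $t$ is feasible.

(b) $t$ violates no conflict.

(c) For every nonempty finite $S\subseteq U$, some $x\notin S$ belongs to every member of
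$$\mathcal A_S=\{L\in\mathcal C:S\subseteq L,\ t(L)\le|S|\}.$$

(d) $\operatorname{CD}(\{L:t(L)\le k\})<k$ for all $k\ge1$.

*Proof.* (a)⇒(b). Suppose $t_G\le t$ and $t$ violates $\mathcal F$. Give $G$ a list of $S=\bigcap\mathcal F$. Its output must lie in $L\setminus S$ for every $L\in\mathcal F$, which is impossible.

(b)⇒(c). If $\bigcap\mathcal A_S$ were finite, $\mathcal A_S$ would be a conflict of weight at least $|S|$, and $t$ would violate it. So this intersection is infinite.

(c)⇒(a). On a sequence with set of entries $S$, output the first such $x$ in a fixed enumeration of $U$.

(b)⇔(d). A violated conflict of weight $k$ lies in $\{L:t(L)\le k\}$. Conversely, any conflict of weight at least $k$ in that set is violated. ∎

Call a feasible profile $t$ *tight at* $L$ if every feasible $s\le t$ has $s(L)=t(L)$. Thus $G$ is unimprovable at $L$ exactly when $t_G$ is tight at $L$. If $t$ is a minimal feasible profile, then $t_G\le t$ forces $t_G=t$. So **the profiles of Pareto-optimal generators are exactly the minimal feasible profiles.**

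A *witness* for $L$ is a conflict $\mathcal W\ni L$ of weight $t(L)-1$ whose other members $K$ all have $t(K)<t(L)$. Witnesses play the role of private edges in a minimal vertex cover, and finite witnesses appear in [CP]. When $t(L)>1$, write $t^L$ for the profile obtained by lowering the value at $L$ by one.

**Lemma 2.** Let $t$ be feasible and $t(L)>1$. The conflicts violated by $t^L$ are exactly the witnesses for $L$. Moreover, $t$ is tight at $L$ if and only if $t^L$ is infeasible, that is, if and only if $L$ has a witness.

*Proof.* Every witness is violated by $t^L$. Conversely, a conflict $\mathcal W$ violated by $t^L$ is not violated by $t$. Hence $L\in\mathcal W$ and $t(L)-1\le w(\mathcal W)<t(L)$, so $\mathcal W$ is a witness.

Any profile above a feasible profile is feasible. So $t$ is tight at $L$ exactly when $t^L$ is infeasible. Now apply Lemma 1. ∎

Tightness is automatic when $t(L)=1$.

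**Proof of Theorem A.** Profiles correspond bijectively to increasing chains with union $\mathcal C$, via $\mathcal C_k=\{L:t(L)\le k\}$. By Lemma 1, the conditions $\operatorname{CD}(\mathcal C_k)<k$ say that $t$ is feasible. Assume they hold, and let $t(L)=k+1\ge2$.

Every conflict of weight $k$ in $\mathcal C_k\cup\{L\}$ contains $L$, because $\operatorname{CD}(\mathcal C_k)<k$. These conflicts are therefore exactly the witnesses for $L$. Also,
$$\operatorname{CD}(\mathcal C_k\cup\{L\})\le\operatorname{CD}(\mathcal C_{k+1})\le k.$$
By Lemma 2, $t$ is tight at $L$ if and only if $\operatorname{CD}(\mathcal C_k\cup\{L\})=k$. ∎

## 3. Proof of Theorem B

Let $U=\{a,b,c\}^*$. The lists of pairwise distinct languages form a $G_\delta$ subset of $2^{\mathbb N\times U}$, and hence a Polish space.

A *node* is a finite sequence over $\mathbb N$. A *tree* is a prefix-closed set of nodes. A *branch* of a tree is an infinite sequence all of whose finite prefixes lie in the tree. We use two classical facts.

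- The set of trees having a branch is $\Sigma^1_1$-complete [Ke, §27.A].
- Some computable tree has a branch but no hyperarithmetical branch (Kleene; see [Ro, Chapter 16]).

**Upper bound.** By Lemma 1(c), feasibility is an arithmetical property of the list and the profile. By Lemma 2, so is minimal feasibility. The existence of a minimal feasible profile is therefore $\Sigma^1_1$.

**The reduction.** Fix a computable enumeration $\sigma_1,\sigma_2,\dots$ of all nodes, without repetition. Write $\sigma\perp\rho$ if neither node is a prefix of the other. Encode $\sigma=(n_1,\dots,n_r)$ as
$$\langle\sigma\rangle=a^{n_1}b\cdots a^{n_r}b.$$
Then $\langle\sigma\rangle$ is a prefix of $\langle\rho\rangle$ exactly when $\sigma$ is a prefix of $\rho$.

Given a tree $T$, let $\mathcal C_T=(L_1,L_2,\dots)$, where
$$
\begin{aligned}
L_j={}&\langle\sigma_j\rangle\{a,b\}^*\ \cup\ c\,a^jb\,a^*\\
&\cup\ \{c\,a^ib\,a^j: 1\le i<j,\ \sigma_i\perp\sigma_j,\ \{\sigma_i,\sigma_j\}\cap T\ne\emptyset\}\\
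&\cup\ \{c:\sigma_j\notin T\}.
\end{aligned}
$$
There is one language for every node, whether or not the node lies in $T$.

The last two sets are finite, so $L_j$ is an infinite regular language. An automaton for it can be computed from $j$ and finitely many bits of $T$. In particular, $T\mapsto\mathcal C_T$ is continuous. The languages are distinct, since only $L_j$ contains infinitely many words of $c\,a^jb\,a^*$.

**Lemma 3.** The minimal feasible profiles of $\mathcal C_T$ correspond bijectively to the branches of $T$. The profile of a branch $\beta$ has value $1$ at $L_j$ if $\sigma_j$ is a prefix of $\beta$, and value $2$ otherwise.

*Proof.* Identify $L_j$ with $\sigma_j$. Let $i<j$, and suppose $c\,a^pb\,a^q\in L_i\cap L_j$. Membership in $L_i$ gives $p\le i$. Membership in $L_j$ then gives $q=j$, and membership in $L_i$ now gives $p=i$. So the only possible common word of this form is $c\,a^ib\,a^j$. It is common exactly when $\sigma_i\perp\sigma_j$ and at least one of the two nodes lies in $T$.

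This gives three facts about intersections.

- *Two incomparable nodes* share no word of $\{a,b\}^*$. They share exactly one of $c$ and $c\,a^ib\,a^j$. They therefore form a conflict of weight one.
- *A nonempty finite chain of nodes* has infinite intersection, containing $\langle\sigma\rangle\{a,b\}^*$ for its longest node $\sigma$.
- *An infinite chain of nodes* has no common word in $\{a,b\}^*$, since its codes have unbounded length. It has no common word $c\,a^pb\,a^q$ either. Its intersection is $\{c\}$ if the chain is disjoint from $T$, and is empty otherwise.

Every set of nodes is a chain or contains an incomparable pair. Hence $\operatorname{CD}(\mathcal C_T)=1$. Moreover, a set $X$ of nodes contains no conflict if and only if
$$X\text{ is a chain and }X\setminus T\text{ is finite}.\tag{3}$$

By Lemma 2, a minimal feasible profile takes values in $\{1,2\}$. By Lemma 1, a profile with these values is feasible exactly when $t^{-1}(1)$ satisfies (3). Thus minimal feasible profiles correspond to the inclusion-maximal sets satisfying (3).

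A finite chain is never maximal, since we may add a longer node extending all its members. An infinite set satisfying (3) contains infinitely many nodes of $T$, so it consists of prefixes of a branch of $T$. The set of all finite prefixes of a branch satisfies (3) and is a maximal chain. These prefix sets are therefore exactly the maximal sets. ∎

So $\mathcal C_T$ has a Pareto-optimal generator if and only if $T$ has a branch. This proves completeness.

Now take $T$ to be Kleene's tree. Then $\mathcal C_T$ is given by a computable list of automata and has a Pareto-optimal generator. For any such generator $G$, the set $\{j:t_G(L_j)=1\}$ is $\Pi^0_1$ relative to $G$. By Lemma 3, this set computes a branch of $T$. Hence $G$ is not hyperarithmetical. ∎

**What this rules out.** A $\Sigma^1_1$-complete set is neither Borel nor coanalytic. So no condition quantifying only over integers, strings, listed languages and finite sets of these can characterize the existence of a Pareto-optimal generator. This covers conditions in the style of Angluin's tell-tales, finiteness of the closure, VC or Littlestone dimension, and every arithmetical condition on the numbers $m^\star$. Nor can existence be characterized by forbidding a Borel family of infinite configurations. In particular, the passage to restrictions in Theorem E cannot be dropped.

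## 4. Proofs of Theorems C and D

We will repeatedly use the following observation.

> (∗) If a profile violates a conflict that is not hidden, then it violates a finite conflict.

Indeed, a finite subfamily with finite intersection is a conflict of at least the same weight.

### 4.1 The canonical profile is greedy

Define $\tau$ recursively. Given its values on $L_1,\dots,L_{i-1}$, let $\tau(L_i)$ be the least positive integer for which no conflict inside $\{L_1,\dots,L_i\}$ is violated. It exists because there are finitely many such conflicts, and those omitting $L_i$ are already not violated.

By construction, $\tau$ violates no finite conflict, and $\tau\le\operatorname{CD}(\mathcal C)+1$. Induction on the index also gives
$$s\text{ feasible and }s\le\tau\text{ on }L_1,\dots,L_n\quad\Longrightarrow\quad s=\tau\text{ on }L_1,\dots,L_n.\tag{4}$$

This profile is the profile $m^\star+1$ of [CP]. Indeed, by (1) and Lemma 1, $m^\star+1$ violates no finite conflict. By [CP, §3.1], if $m^\star(L_i)>0$, then $L_i$ lies in a conflict inside $\{L_1,\dots,L_i\}$ of weight $m^\star(L_i)$ whose other members have smaller $m^\star$. Any value below $m^\star(L_i)+1$ would violate this conflict. Induction gives $\tau=m^\star+1$.

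### 4.2 Descent

**Lemma 4.** Let $t$ be feasible, and let $\mathcal D$ meet each hidden conflict in a finite set. Then some feasible $s\le t$ is tight at every language of $\mathcal D$.

*Proof.* Let $P$ be the set of feasible profiles $s\le t$ that agree with $t$ outside $\mathcal D$. Let $Q\subseteq P$ be a nonempty chain, with pointwise minimum $m$.

Suppose $m$ violates a conflict. By (∗), it violates a conflict $\mathcal F$ that is finite or hidden. In either case $\mathcal F\cap\mathcal D$ is finite. Each coordinate minimum is attained and $Q$ is a chain, so some member of $Q$ agrees with $m$ on $\mathcal F\cap\mathcal D$. That member agrees with $m$ on all of $\mathcal F$ and so violates $\mathcal F$, a contradiction.

Hence $m\in P$. By Zorn's lemma, $P$ has a minimal element $s$. If $L\in\mathcal D$ and $s(L)>1$, minimality makes $s^L$ infeasible. Lemma 2 finishes the proof. ∎

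**Proof of Theorem C.** Let $u$ be the right side of (2), and suppose $u$ violates $\mathcal F$. Since $\tau\le u$, the profile $\tau$ also violates $\mathcal F$. So $\mathcal F$ is infinite, and $v\ge w(\mathcal F)$ on $\mathcal F$. Choose $L_i\in\mathcal F$ with $g(i)>w(\mathcal F)$. Then $u(L_i)>w(\mathcal F)$, a contradiction. Thus $u$ is feasible.

Lemma 4 gives a feasible $s\le u$ that is tight on $\mathcal D$. Choose $G$ with $t_G\le s$. Every feasible profile below $s$ agrees with $s$ on $\mathcal D$, so $G$ is unimprovable there.

If $g=1$ on $\{1,\dots,n\}$, then $u=\tau$ on the first $n$ languages, and (4) gives $t_G=\tau$ on them. Clearly $u$ is at most the bound (1). Since $v\le\operatorname{CD}(\mathcal C)$, we also have $u\le\operatorname{CD}(\mathcal C)+1$. Finally, if $\tau$ is feasible, then $v\equiv0$ and $u=\tau$. ∎

**Proof of Theorem D.** (a) By (∗), every conflict violated by $\tau$ is hidden. So by Lemma 1, $\tau$ is feasible exactly when it violates no hidden conflict. If it is feasible, it is minimal by (4).

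(b) If $\mathcal C$ has no hidden conflict, neither does any subcollection, and (a) applies. Conversely, let $\mathcal F$ be a hidden conflict. As a collection, $\mathcal F$ has no finite conflict. Its canonical profile is therefore identically $1$, and this profile violates $\mathcal F$.

(c) The first assertion is Lemma 4 with $\mathcal D=\mathcal C$. By (a), every canonical profile is a minimal feasible profile.

Conversely, let $t$ be a minimal feasible profile. By Lemma 2 and (∗), each $L$ with $t(L)>1$ has a finite witness $\mathcal W(L)$. Put $\mathcal W(L)=\{L\}$ when $t(L)=1$. By recursion on $t(L)$, define the finite sets
$$D(L)=\{L\}\cup\bigcup_{K\in\mathcal W(L)\setminus\{L\}}D(K).$$

Start from any ordering $L_1,L_2,\dots$ and build a new one. At stage $i$, append the members of $D(L_i)$ not yet listed, in nondecreasing order of $t$. In the new ordering, each $L$ comes after all other members of $\mathcal W(L)$.

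Suppose the canonical profile of the new ordering agrees with $t$ before $L$. The value $t(L)$ creates no violation, because $t$ is feasible. Any smaller positive value violates $\mathcal W(L)$. So the canonical value at $L$ is $t(L)$, and induction completes the proof. ∎

### 4.3 Two examples

*The term $g$ cannot be removed from (2).* Let $L_i=\{-i,\dots,-1\}\cup\{i,i+1,\dots\}$. The conflicts are the infinite subfamilies, and the weight of each is its least index. Thus $\tau\equiv1$. But every feasible $t$ tends to infinity: if $t(L_i)\le k$ for infinitely many $i$, those with $i\ge k$ form a violated conflict.

*Canonical profiles can miss the whole Pareto front.* Let $U=\{*\}\cup\mathbb N^2$ and $L_i=U\setminus(\{i\}\times\mathbb N)$. The only conflict is the whole collection, of weight one. Every ordering has the infeasible canonical profile $\tau\equiv1$. Yet every profile equal to $2$ on one language and $1$ elsewhere is minimal feasible. So Theorem D(c) can fail in the presence of a single hidden conflict.

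## 5. Proof of Theorem E, and applications

**Lemma 5.** Let $t$ be feasible and tight at $K$.

(a) If $K$ is cofinite in the universe, then $t(K)=1$.

(b) If $K\subseteq L\in\mathcal C$ and $L\setminus K$ is finite, then $t(K)\le t(L)$.

*Proof.* Suppose the conclusion fails. Then $t(K)=k+1\ge2$, and $K$ has a witness $\mathcal W$ of weight $k$. In case (a), delete $K$ from $\mathcal W$. In case (b), replace $K$ by $L$, noting that $t(L)\le k$. The intersection loses no elements and gains only finitely many. We obtain a conflict of weight at least $k$ on which $t\le k$, contradicting feasibility. ∎

The next lemma uses a standard Ramsey argument.

**Lemma 6.** Suppose no finite subfamily of $\mathcal F$ has intersection $I=\bigcap\mathcal F$. Then there are distinct $x_1,x_2,\dots\notin I$ and $K_1,K_2,\dots\in\mathcal F$ such that, with $X=\{x_1,x_2,\dots\}$, one of the following holds:

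- $X\setminus K_j=\{x_j\}$ for all $j$;
- $X\setminus K_j=\{x_1,\dots,x_j\}$ for all $j$.

*Proof.* Recursively choose $x_j\in\bigl(\bigcap_{i<j}K_i\bigr)\setminus I$, and then $K_j\in\mathcal F$ with $x_j\notin K_j$. For $i<j$ we have $x_j\in K_i$ and $x_i\notin K_i$, so the points are distinct. Colour each pair $i<j$ according to whether $x_i\in K_j$. By Ramsey's theorem, pass to an infinite homogeneous set of indices and renumber. The two colours give the two alternatives. ∎

**Proof of Theorem E.** 1⇒2. All languages in $\mathsf{Holes}$ and $\mathsf{Tails}$ are cofinite. By Lemma 5(a), a minimal feasible profile would be identically $1$. But each collection has intersection $\{0\}$, so that profile is infeasible.

2⇒3. Suppose condition 3 fails for $\mathcal F$. Apply Lemma 6 and choose $x_0\in\bigcap\mathcal F$. Restricting $\{K_j:j\ge1\}$ to $\{x_0\}\cup X$ gives $\mathsf{Holes}$ or $\mathsf{Tails}$.

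3⇒1. A subfamily of a restriction with nonempty intersection lifts to a subfamily of $\mathcal C$ with nonempty intersection. So condition 3 passes to restrictions. It excludes hidden conflicts, and Theorem D applies. ∎

Both obstructions are needed. Every restriction of $\mathsf{Tails}$ is a chain, whereas in a restriction of $\mathsf{Holes}$ each language misses at most one point. Theorem E is analogous in form to a theorem of Banakh and van der Zypen [BZ] on minimal covers of hypergraphs.

**Corollary 7.** For each of the following collections, every canonical profile is attained, and these profiles form the entire Pareto front.

(a) Any countable collection in which each string belongs to finitely many languages. An example is the collection of infinite nonerasing pattern languages over a finite alphabet [An].

(b) Any collection of infinite subsets of $\mathbb Q^d$ defined by polynomial equations over $\mathbb Q$.

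*Proof.* In (a), every conflict is finite. In (b), Hilbert's basis theorem shows that the collection is countable and that every intersection equals a finite subintersection. In both cases there is no hidden conflict, so Theorem D applies. ∎

For instance, the lines of $\mathbb Q^2$ form an infinite collection of closure dimension one. The sufficient condition of [CP] fails for every ordering of it, yet every canonical profile is attained. So that condition is not necessary.

**Corollary 8.** If $\mathcal C$ contains a language $L$ and all the languages $L\setminus\{x\}$ for $x\in L$, then $\mathcal C$ has no Pareto-optimal generator. This applies to the collections of all infinite regular, all infinite context-free, and all infinite decidable languages.

*Proof.* Suppose $t$ is a minimal feasible profile. Choose $S\subseteq L$ with $|S|=t(L)$. The family $\{L\setminus\{x\}:x\in L\setminus S\}$ has intersection $S$. By Lemma 5(b), $t$ violates it. ∎

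## 6. Noisy and representative generation

In *noisy* generation [RR], a target is a pair $(L,n)$ with $n\ge0$, and at most $n$ input entries lie outside $L$. Generation times are indexed by these pairs.

In *representative* generation [PRR], the targets are the languages. A finite partition of $U$ and a number $\alpha\in(0,1]$ are fixed, and the generator outputs a distribution. On each part, its mass must always be within $\alpha$ of that of the uniform distribution on the input set $S$. It must be supported on $L\setminus S$ once $|S|\ge t_G(L)$.

For each model and each ordered countable collection, [CP, §§4–5 and Appendices B–C] construct a canonical profile $\tau$ on the targets with two properties.

- **(P1)** For every finite set of targets, some generator for $\mathcal C$ has $t_G\le\tau$ on that set.
- **(P2)** A generator faster than $\tau$ on one target is slower than $\tau$ on another.

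They attain $\tau$ when all its sublevel sets are finite.

**Theorem F.** Let $\mathcal C$ be countable.

(a) Under the conditions of Theorem E, the representative canonical profile is attained by a Pareto-optimal generator.

(b) Every restriction of $\mathcal C$ has a Pareto-optimal noisy generator if and only if every subfamily of $\mathcal C$ has a finite subfamily with the same intersection. In that case the noisy canonical profile is attained.

*Proof.* We first prove attainment in both models. Given a nonempty finite input set $S$, let $A$ consist of the targets $h$ that are consistent with $S$ and have $\tau(h)\le|S|$. Consistency means $|S\setminus L|\le n$ in the noisy model and $S\subseteq L$ in the representative model.

Let $I$ be the intersection of the languages of the targets in $A$. In the representative model, $I\supseteq S$ is nonempty. So in either model the hypothesis gives a finite $A_0\subseteq A$ whose languages have intersection $I$.

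Take a generator given by (P1) for $A_0$, and copy its output on a repetition-free list of $S$. This output lies in, or is supported on, $I\setminus S$. It is therefore valid for every target in $A$. In the representative model it is also representative for $S$ whenever $S$ is a legal input set. The resulting generator has $t_G\le\tau$. By (P2), it attains $\tau$ and is Pareto-optimal.

This proves (a). The intersection condition in (b) passes to restrictions, so it also proves the "if" direction of (b).

For the converse, suppose that condition fails. Restricting to the set $X$ of Lemma 6 gives a collection of cofinite languages with empty intersection. For a profile $t$ on its noisy targets and a nonempty finite $S\subseteq X$, put
$$I_S=\bigcap\{L:\ |S\setminus L|\le n\text{ and }t(L,n)\le|S|\text{ for some }n\}.$$

We claim that $t$ is feasible exactly when every $I_S$ is infinite. If all are infinite, output an element of $I_S\setminus S$. If some $I_S$ is finite, present $S\cup I_S$ without repetition. This input is consistent with, and large enough for, every target used to define $I_S$. The output would have to lie in $I_S\setminus(S\cup I_S)=\emptyset$. This proves the claim.

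Lowering one value $t(L,n)$ to $1$ intersects each $I_S$ with at most one additional cofinite set, so it preserves feasibility. A minimal feasible profile must therefore be identically $1$. For that profile, the targets $(L,1)$ give $I_{\{x\}}=\emptyset$ for any $x\in X$. So this restriction has no Pareto-optimal noisy generator. ∎

## References

- **[ABCK]** M. Arenas, P. Barceló, L. Cofré, A. Kozachinskiy. Language generation: complexity barriers and implications for learning. arXiv:2511.05759.
- **[An]** D. Angluin. Finding patterns common to a set of strings. *J. Comput. System Sci.* 21 (1980), 46–62.
- **[BZ]** T. Banakh, D. van der Zypen. Minimal covers of hypergraphs. arXiv:1808.08067.
- **[CP]** M. Charikar, C. Pabbaraju. Pareto-optimal non-uniform language generation. ALT 2026, PMLR 313. Section numbers refer to arXiv:2510.02795.
- **[CP25]** M. Charikar, C. Pabbaraju. Exploring facets of language generation in the limit. COLT 2025, PMLR 291, 854–887.
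- **[Ke]** A. S. Kechris. *Classical Descriptive Set Theory*. Springer, 1995.
- **[KM]** J. Kleinberg, S. Mullainathan. Language generation in the limit. NeurIPS 2024.
- **[KPR]** J. Kleinberg, C. Peale, O. Reingold. Mistake-bounded language generation. arXiv:2605.10809.
- **[KW]** J. Kleinberg, F. Wei. Characterizing local breadth in language generation. arXiv:2611.14887.
- **[LHJG]** X. Li, A. Han, J. Jiang, J. Gao. Characterizing language generation in the limit: finite witnesses and a separation-width hierarchy. arXiv:2609.10525.
- **[LRT]** J. Li, V. Raman, A. Tewari. Generation through the lens of learning theory. COLT 2025.
- **[LZ]** S. Li, P. Zhang. GenLimitLib: a formal library for language generation in the limit and AI-assisted mathematical research. arXiv:2609.36663.
- **[PRR]** C. Peale, V. Raman, O. Reingold. Representative language generation. ICML 2025.
- **[Ro]** H. Rogers, Jr. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill, 1967.
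- **[RR]** A. Raman, V. Raman. Generation from noisy examples. ICML 2025.
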